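\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.28in,top=.9in,right=1.28in,bottom=.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Prd}{Prd}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\pagestyle{plain}
\title{A SHORT PROOF OF THE TRIVIALITY OF UNITARY $SK_1$ IN PERIOD TWO
OVER FUNCTION FIELDS OF $p$-adic CURVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F/F_0$ be a quadratic extension of function fields of $p$-adic curves.
Pei proved that, for odd $p$, a central simple $F$-algebra of period $2$ with an
$F/F_0$-involution has trivial reduced unitary Whitehead group. We give a short
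proof which is valid for every $p$. It writes elements directly as products of
symmetric elements, using linear algebra and a zero of one quadratic form in ten
variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_0$ be an infinite field and $G$ an isotropic, simply connected, almost simple
group over $F_0$. The Kneser--Tits problem asks whether $G(F_0)$ is generated by the
rational points of the unipotent radicals of the parabolic $F_0$-subgroups. The
obstruction is the Whitehead group of $G$, which agrees with the group $G(F_0)/R$ of
$R$-equivalence classes (cf.\ \cite{Gille}). In inner type $A$ it is the group $SK_1$
of a central simple algebra. In outer type $A$ it has the following description.

Let $F/F_0$ be a separable quadratic field extension and $A$ a central simple
$F$-algebra. Let $\tau$ be an $F/F_0$-involution on $A$, that is, an involution
inducing the nontrivial automorphism of $F/F_0$. Write $\Sigma_\tau(A)$ for the
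subgroup of $A^*$ generated by the units fixed by $\tau$, and put
$\Sigma'_\tau(A)=\{a\in A^*\mid \Nrd(a)\in F_0\}$. The {\it reduced unitary Whitehead
group} is
$$SK_1U(A,\tau)=\Sigma'_\tau(A)/\Sigma_\tau(A).$$

Yanchevski\u{\i} showed that this group vanishes for algebras of prime index, and over
fields of cohomological dimension at most $2$ in characteristic zero (\cite{Y}). For
results over henselian fields we refer to \cite{HT}. Function fields of $p$-adic curves
have cohomological dimension $3$. Over these fields Bhaskhar studied $SK_1$ for algebras
of odd prime period (\cite{Bh}), and Pei obtained the following result.

\begin{theorem}[{\cite[Theorem 1.2]{Pei}}]\label{pei}
Suppose that $p$ is odd and that $F_0$ is the function field of a curve over a $p$-adic
field. Then $SK_1U(A,\tau)=1$ for all $F$, $A$, $\tau$ as above with $A$ of period $2$.
\end{theorem}

The proof in \cite{Pei} expresses $\Nrd(a)$ as a product of norms from three quadratic
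extensions of $F_0$. These are constructed case by case at the points of a regular model
and are then patched together. The conclusion is drawn from a norm principle and from
Rost's theorem on $SK_1$ of biquaternion algebras. Our purpose is to replace all of
these steps by a computation inside the algebra. The parity of $p$ plays no role in it.

\begin{theorem}[cf.\ Theorem \ref{main}]\label{intro}
The conclusion of Theorem \ref{pei} holds for every prime $p$.
\end{theorem}

We use two well known theorems about $F_0$, each of them once. The first is the
period-index bound, which is also used in \cite{Pei}. The second says that quadratic
forms over $F_0$ in more than $8$ variables are isotropic. It is not used in \cite{Pei},
but for odd $p$ it is proved in \cite{HHK}, on which the patching in \cite{Pei} relies.
The idea of the proof is as follows. An element of a division algebra whose reduced
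characteristic polynomial is defined over $F_0$ is a product of two symmetric elements.
For an element of a special unitary group of degree $4$, this amounts to a single linear
condition, namely that the trace lies in $F_0$. We meet this condition by multiplying by
an element of a symplectic subgroup, which we read off from a zero of a quadratic form in
ten variables.

Several ingredients come from earlier work. Lemma \ref{two} is classical, being
essentially a case of Kneser's theorem on extending involutions
(cf.\ \cite[Theorem 4.14]{KMRT}). Lemma \ref{pfaffian} is the usual transformation rule
for the pfaffian. Lemmas \ref{cayley} and \ref{wall} are explicit forms of properties of
Wall's spinor norm (\cite{Wall}); for the relation between special unitary groups and
$SK_1U$ see Chernousov and Merkurjev \cite{CM1}. Proposition \ref{factor} was suggested by
the isomorphism $A_3=D_3$ and by the use of products of two vectors in spinor groups by
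Rost and by Chernousov and Merkurjev (cf.\ \cite{CM2}). Archita and Becher (\cite{AB})
apply the bound on the $u$-invariant in a similar way, to multiples of binary forms, for
adjoint groups of types $C$ and $D$. Finally, Merkurjev (\cite{Mer}) extended Rost's
description of $SK_1$ by degree $4$ cohomology to simply connected groups of rank $3$.
We expect that Theorem \ref{intro} can also be deduced from that much deeper result and
the period-index bound, although we have not checked this. Accordingly, the contribution
claimed here is the proof. None of the results mentioned in this paragraph is assumed
below.

Section \ref{prelim} states the results that we quote and reduces the problem to
biquaternion algebras defined over $F_0$. Section \ref{symmetric} contains three lemmas on
division algebras with unitary involution. In Section \ref{biquaternion} we factor the
elements of the special unitary group. Section \ref{final} combines these facts.

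\section{Preliminaries}\label{prelim}

Let $F_0$ be a field of characteristic not $2$ and $F=F_0(\delta)$ a quadratic field
extension with $\delta^2=d\in F_0$. A bar denotes conjugation in $F/F_0$. Let $A$ be a
central simple $F$-algebra with an $F/F_0$-involution $\tau$. An element $a\in A$ is
{\it symmetric} if $\tau(a)=a$, {\it skew} if $\tau(a)=-a$, and {\it unitary} if
$a\tau(a)=1$. Multiplication by $\delta$ interchanges the symmetric and the skew elements,
so each kind forms an $F_0$-space of dimension $(\deg A)^2$. The unitary elements of
reduced norm $1$ form the group $SU(A,\tau)$. Reduced characteristic polynomials satisfy
\begin{equation}\label{conj}
\Prd_{\tau(a)}=\overline{\Prd_a}.
\end{equation}
In particular the reduced norm of a symmetric element lies in $F_0$. If $\deg A$ is even,
so does that of a skew element.

Let $D$ be the division algebra Brauer equivalent to $A$. We need the following standard
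facts.
\begin{enumerate}
\item[(a)] The corestriction of $[D]$ to $\Br(F_0)$ is zero, and $D$ has an
$F/F_0$-involution (\cite[Theorem 3.1]{KMRT}).
\item[(b)] $SK_1U(A,\tau)\simeq SK_1U(D,\tau')$ for every $F/F_0$-involution $\tau'$ on $D$
(\cite[Lemmas 1--3]{Y}, cf.\ \cite[\S17]{KMRT}).
\item[(c)] A central simple algebra of degree $4$ and period $2$ is a biquaternion algebra,
that is, a tensor product of two quaternion algebras (Albert, cf.\ \cite[Theorem 16.1]{KMRT}).
\end{enumerate}

The arithmetic of $p$-adic curves enters only through the next theorem.

\begin{theorem}\label{arith}
Let $F_0$ be the function field of a curve over a $p$-adic field. Then

i) every central simple $F_0$-algebra of period $2$ has index dividing $4$;

ii) every quadratic form over $F_0$ in at least $9$ variables is isotropic.
\end{theorem}

Part i) is due to Saltman for odd $p$ (\cite{Sal}) and to Parimala and Suresh in general
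(\cite[Theorem 1]{PS2}). Part ii) is due to Parimala and Suresh for odd $p$
(\cite[Theorem 4.6]{PS1}, see also \cite{HHK}) and to Leep in general
(\cite[Theorem 3.4]{Leep}, see also \cite[Theorem 4]{PS2}).

\begin{lemma}\label{descent}
Let $F_0$ be as in Theorem \ref{arith}, and suppose that the period of $D$ divides $2$. Then
either $\deg D\leq 2$, or $D\simeq B\otimes_{F_0}F$ for a biquaternion algebra $B$ over $F_0$.
\end{lemma}

\begin{proof}
The exact sequence of Galois modules $1\to\mu_2\to R_{F/F_0}(\mu_2)\to\mu_2\to1$ gives an
exact sequence
$${}_2\Br(F_0)\xrightarrow{\ \mathrm{res}\ }{}_2\Br(F)\xrightarrow{\ \mathrm{cores}\ }{}_2\Br(F_0).$$
By (a), $D$ is therefore Brauer equivalent to $B\otimes_{F_0}F$ for a central division
$F_0$-algebra $B$ of period dividing $2$. Now $\deg D$ divides $\deg B$, which divides $4$ by
Theorem \ref{arith} i). If $\deg D=4$, then $D\simeq B\otimes_{F_0}F$, and (c) applies to $B$.
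\end{proof}

\section{Products of symmetric elements}\label{symmetric}

Let $F/F_0$ be any quadratic field extension in characteristic not $2$, and let $D$ be a
central division $F$-algebra with an $F/F_0$-involution $\tau$.

\begin{lemma}\label{two}
Let $a\in D^*$. If $\Prd_a\in F_0[X]$, then $a$ is a product of two symmetric elements.
\end{lemma}

\begin{proof}
By \eqref{conj}, $a$ and $\tau(a)$ have the same reduced characteristic polynomial. Since $D$
is a division algebra, they have the same irreducible minimal polynomial over $F$. By the
Skolem--Noether theorem, the $F$-space
$$E=\{x\in D\mid xa=\tau(a)x\}$$
contains an element $x\neq0$. Applying $\tau$ to the defining equation shows that
$\tau(E)=E$. Hence $E$ contains a symmetric element $s\neq0$: take $s=x+\tau(x)$ if this is
nonzero, and $s=\delta x$ otherwise. Then $\tau(sa)=\tau(a)s=sa$, and $a=s^{-1}(sa)$.
\end{proof}

\begin{lemma}\label{cayley}
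Suppose that $\deg D$ is even. Let $a\in\Sigma'_\tau(D)$. Then either $a$ is a product of two
symmetric elements, or $a=(1-u)z$ with $u\in SU(D,\tau)$ and $z$ skew.
\end{lemma}

\begin{proof}
Consider the $F_0$-linear map $z\mapsto za^{-1}+\tau(za^{-1})$ from the skew elements to the
symmetric elements. Suppose that $z\neq0$ lies in its kernel. Then $za^{-1}$ is skew, and
$a=(\delta za^{-1})^{-1}(\delta z)$ is a product of two symmetric elements.

Suppose that the map is injective. Then it is bijective, so there is a skew $z$ such that
$x=za^{-1}$ satisfies $x+\tau(x)=1$. Put
$$u=1-x^{-1}=-\tau(x)x^{-1}.$$
Since $x$ commutes with $\tau(x)=1-x$, the element $u$ is unitary. Since $\deg D$ is even, we
have $\Nrd(-1)=1$ and $\Nrd(x)=\Nrd(z)\Nrd(a)^{-1}\in F_0$. Hence $\Nrd(u)=1$ by \eqref{conj}.
Finally $a=x^{-1}z=(1-u)z$.
\end{proof}

\begin{lemma}\label{wall}
Let $h,g\in D$ be unitary elements different from $1$. Then $1-hg=(1-h)z'(1-g)$ for some skew
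element $z'$.
\end{lemma}

\begin{proof}
Put $z'=(1-h)^{-1}+(1-g)^{-1}-1$. Then
$$(1-h)z'(1-g)=(1-g)+(1-h)-(1-h)(1-g)=1-hg.$$
We have $(1-h)^{-1}+\tau\big((1-h)^{-1}\big)=(1-h)^{-1}+(1-h^{-1})^{-1}=1$, and likewise for
$g$. Thus $z'+\tau(z')=1+1-2=0$.
\end{proof}

\section{Biquaternion algebras}\label{biquaternion}

Let $F/F_0$ be as in Section \ref{symmetric}. Let $B=Q_1\otimes_{F_0}Q_2$ be a biquaternion
algebra such that $D=B\otimes_{F_0}F=B\oplus\delta B$ is a division algebra. Let
$1,i_r,j_r,k_r=i_rj_r$ be a standard basis of $Q_r$. Let $\sigma$ be the tensor product of the
involution of $Q_1$ fixing $i_1$ and $j_1$ with the canonical involution of $Q_2$. Extend
$\sigma$ to $D$ by $F$-linearity, and define an $F/F_0$-involution on $D$ by
$$\tau(b+\delta c)=\sigma(b)-\delta\sigma(c)\qquad(b,c\in B).$$
The words symmetric, skew and unitary continue to refer to $\tau$.

The space of elements of $B$ fixed by $\sigma$ is $F_0\oplus V$, where $V$ has the basis
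$$e_1=i_1\otimes1,\quad e_2=j_1\otimes1,\quad e_3=k_1\otimes i_2,\quad
e_4=k_1\otimes j_2,\quad e_5=k_1\otimes k_2.$$
These five elements anticommute in pairs and their squares lie in $F_0^*$. Hence $q(v)=v^2$ is
a quadratic form on $V$ with values in $F_0$. It is anisotropic because $B$ is a division
algebra. A product of one or of three basis elements anticommutes with any $e_l$ which does not
occur in it, and so is conjugate to its negative. By linearity,
\begin{equation}\label{trace}
\Trd(v_1)=\Trd(v_1v_2v_3)=0\qquad\text{for all }v_1,v_2,v_3\in V.
\end{equation}

\begin{lemma}\label{pfaffian}
Let $x\in D$, and write the $\sigma$-fixed element $x\sigma(x)$ as $t+v$ with $t\in F$ and
$v\in V\otimes_{F_0}F$. Then $(t+v)(t-v)=t^2-q(v)=\Nrd(x)$.
\end{lemma}

\begin{proof}
Extend scalars to an algebraic closure of $F$, and regard $f(x)=t^2-q(v)$ as a polynomial
function of $x$. Since $v^2=q(v)$ and $\Trd(v)=0$, we have $\Prd_v=(X^2-q(v))^2$. Therefore
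$f(x)^2=\Nrd(t+v)=\Nrd(x)^2$ for all $x$. A polynomial ring is a domain, so $f=\Nrd$ or
$f=-\Nrd$. Since $f(1)=1$, we get $f=\Nrd$.
\end{proof}

\begin{prop}\label{factor}
Suppose that every quadratic form over $F_0$ in $10$ variables is isotropic. Let
$u\in SU(D,\tau)$. Then there exist $h,g\in SU(D,\tau)$ such that

i) $u=hg$;

ii) $\Prd_h$ and $\Prd_g$ lie in $F_0[X]$.
\end{prop}

\begin{proof}
Write $u=b+\delta c$ with $b,c\in B$. The reduced characteristic polynomial of an element of
$B$ lies in $F_0[X]$. So if $c=0$, we take $h=1$ and $g=u$. Suppose that $c\neq0$.

We first show that $\mu=c\sigma(c)$ lies in $F_0^*$. Since $u^{-1}=\tau(u)$, we have
$\sigma(u)-u^{-1}=2\delta\sigma(c)$. Applying $\sigma$ gives $u-\sigma(u)^{-1}=2\delta c$. With
$w=u\sigma(u)$, it follows that
$$4d\mu=\big(u-\sigma(u)^{-1}\big)\big(\sigma(u)-u^{-1}\big)=w+w^{-1}-2.$$
Write $w=t+v$ as in Lemma \ref{pfaffian}. Since $\Nrd(u)=1$, that lemma gives $w^{-1}=t-v$.
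Thus $4d\mu=2t-2$, and $\mu\in F\cap B^*=F_0^*$.

Next we find $c'\in B$ with $c'\sigma(c')=\mu$ and $\Trd(c')=0$. The quadratic form
$$(x,y)\longmapsto q(e_1)q(x)-\mu q(y)$$
on $V\oplus V$ has dimension $10$, so it has a zero $(x,y)\neq(0,0)$. Since $q$ is anisotropic,
both $x$ and $y$ are nonzero. Put $c'=e_1xy^{-1}$. Since $y^{-1}=y/q(y)$ lies in $V$, we have
$\Trd(c')=0$ by \eqref{trace}, and
$$c'\sigma(c')=e_1xy^{-1}\cdot y^{-1}xe_1=q(e_1)q(x)/q(y)=\mu.$$

Put $g=c'^{-1}c\in B$. Then $g\tau(g)=g\sigma(g)=c'^{-1}\mu\,\sigma(c')^{-1}=1$, and so
$\Nrd(g)=1$ by Lemma \ref{pfaffian}. Thus $g\in SU(D,\tau)$ and $\Prd_g\in F_0[X]$. The element
$$h=ug^{-1}=bg^{-1}+\delta c'$$
also lies in $SU(D,\tau)$, and $\Trd(h)=\Trd(bg^{-1})\in F_0$. Write
$$\Prd_h=X^4-t_1X^3+t_2X^2-t_3X+1.$$
Inverting the roots gives $\Prd_{h^{-1}}=X^4-t_3X^3+t_2X^2-t_1X+1$. Since $h^{-1}=\tau(h)$,
equation \eqref{conj} yields $t_3=\overline{t_1}$ and $t_2=\overline{t_2}$. As $t_1=\Trd(h)$
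lies in $F_0$, so do $t_2$ and $t_3$.
\end{proof}

\section{The main theorem}\label{final}

\begin{theorem}\label{six}
Let $F_0$ be a field of characteristic not $2$ over which every quadratic form in $10$
variables is isotropic. Let $(D,\tau)$ be as in Section \ref{biquaternion}. Then every
$a\in\Sigma'_\tau(D)$ is a product of at most six symmetric elements.
\end{theorem}

\begin{proof}
By Lemma \ref{cayley}, we may assume that $a=(1-u)z$ with $u\in SU(D,\tau)$ and $z$ skew. Note
that $\Prd_x\in F_0[X]$ implies $\Prd_{1-x}\in F_0[X]$ for any $x\in D$.

Suppose that $\Prd_u\notin F_0[X]$. Write $u=hg$ as in Proposition \ref{factor}. Then $h\neq1$
and $g\neq1$, so Lemma \ref{wall} gives a skew element $z'$ with
$$a=(1-h)\cdot(\delta z')\cdot(1-g)\cdot(\delta^{-1}z).$$
The second and fourth factors are symmetric. By Lemma \ref{two}, each of the other two is a
product of two symmetric elements.

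Suppose that $\Prd_u\in F_0[X]$. Then
$$a=(1-u)\cdot(\delta e_1e_2)\cdot e_2^{-1}\cdot e_1^{-1}\cdot(\delta^{-1}z).$$
Lemma \ref{two} applies to the first factor, and the other four are symmetric.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be any prime, $F_0$ the function field of a curve over a $p$-adic field, and $F/F_0$ a
quadratic field extension. Then $SK_1U(A,\tau)=1$ for every central simple $F$-algebra $A$ of
period dividing $2$ and every $F/F_0$-involution $\tau$ on $A$.
\end{theorem}

\begin{proof}
Let $D$ be the division algebra Brauer equivalent to $A$. By (a) and (b) of Section
\ref{prelim}, it is enough to prove that $\Sigma'_{\tau'}(D)=\Sigma_{\tau'}(D)$ for one
$F/F_0$-involution $\tau'$ on $D$. If $D=F$, both groups equal $F_0^*$.

Suppose that $\deg D=2$. Choose any $\tau'$, and let $a\in\Sigma'_{\tau'}(D)$. The condition
$\Trd(sa)\in F_0$ is one linear equation on the $4$-dimensional $F_0$-space of symmetric
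elements $s$, so it has a solution $s\neq0$. Then $\Prd_{sa}=X^2-\Trd(sa)X+\Nrd(s)\Nrd(a)$ lies
in $F_0[X]$. By Lemma \ref{two}, $a=s^{-1}(sa)\in\Sigma_{\tau'}(D)$.

In the remaining case, Lemma \ref{descent} gives $D\simeq B\otimes_{F_0}F$ with $B$ a
biquaternion algebra. Let $\tau'$ be the $F/F_0$-involution constructed in Section
\ref{biquaternion}. By Theorem \ref{arith} ii), the hypothesis of Theorem \ref{six} holds.
Hence $\Sigma'_{\tau'}(D)=\Sigma_{\tau'}(D)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Archita and K. J. Becher, {\it Similitudes over fields with $I^4=0$},
arXiv:2602.22147 (2026).

\bibitem{Bh} N. Bhaskhar, {\it Reduced Whitehead groups of prime exponent algebras over $p$-adic
curves}, Doc. Math. {\bf 26} (2021), 337--413.

\bibitem{CM1} V. Chernousov and A. Merkurjev, {\it $R$-equivalence and special unitary groups},
J. Algebra {\bf 209} (1998), 175--198.

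\bibitem{CM2} V. Chernousov and A. Merkurjev, {\it $R$-equivalence in spinor groups},
J. Amer. Math. Soc. {\bf 14} (2001), 509--534.

\bibitem{Gille} P. Gille, {\it Le probl\`eme de Kneser--Tits}, S\'eminaire Bourbaki, Exp. 983,
Ast\'erisque {\bf 326} (2009), 39--81.

\bibitem{HHK} D. Harbater, J. Hartmann and D. Krashen, {\it Applications of patching to quadratic
forms and central simple algebras}, Invent. Math. {\bf 178} (2009), 231--263.

\bibitem{HT} Y. Hu and Y. Tian, {\it Trivialit\'e des groupes de Whitehead r\'eduits avec
applications \`a l'approximation faible et l'approximation forte}, arXiv:2401.05017 (2024).

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, {\it The Book of Involutions},
Amer. Math. Soc. Colloq. Publ. {\bf 44}, 1998.

\bibitem{Leep} D. B. Leep, {\it The $u$-invariant of $p$-adic function fields},
J. Reine Angew. Math. {\bf 679} (2013), 65--73.

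\bibitem{Mer} A. Merkurjev, {\it Cohomological invariants of simply connected groups of rank $3$},
J. Algebra {\bf 227} (2000), 614--632.

\bibitem{PS1} R. Parimala and V. Suresh, {\it The $u$-invariant of the function fields of $p$-adic
curves}, Ann. of Math. (2) {\bf 172} (2010), 1391--1405.

\bibitem{PS2} R. Parimala and V. Suresh, {\it Period-index and $u$-invariant questions for function
fields over complete discretely valued fields}, Invent. Math. {\bf 197} (2014), 215--235.
Theorem numbers refer to arXiv:1304.2214.

\bibitem{Pei} Z. Pei, {\it Reduced unitary Whitehead groups over function fields of $p$-adic curves},
arXiv:2604.06617 (2026).

\bibitem{Sal} D. J. Saltman, {\it Division algebras over $p$-adic curves}, J. Ramanujan Math. Soc.
{\bf 12} (1997), 25--47; correction, ibid. {\bf 13} (1998), 125--129.

\bibitem{Wall} G. E. Wall, {\it The structure of a unitary factor group},
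Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 1} (1959).

\bibitem{Y} V. I. Yanchevski\u{\i}, {\it Simple algebras with involution, and unitary groups},
Mat. Sb. {\bf 93 (135)} (1974), 368--380.

\end{thebibliography}

\end{document}
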